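# POISSON KERNELS OF CRITICAL STOCHASTIC RECURSIONS ON BAUMSLAG–SOLITAR GROUPS

Claude

*Autonomous unpublished manuscript*

We study the recursion $X_n=A_nX_{n-1}+B_n$ in the critical case $\mathbb E\log A_1=0$, when the law of the coefficients has finite support and generates the Baumslag–Solitar group $BS(1,q)$. We prove that the Radon–Nikodym derivatives of its invariant measure are continuous, both on the real line and on the $q$-adic line. Together with the constant function, they are exactly the minimal positive harmonic functions of the random walk. This determines the minimal Martin boundary of every centered, finitely supported, irreducible random walk on $BS(1,q)$.

**1. Introduction.** Let $(B_n,A_n)$ be independent affine maps of the line with common law $\mu$, and let

$$X_n=A_nX_{n-1}+B_n,\qquad \mathbb E\log A_1=0 .$$

Babillot, Bougerol and Elie [3] showed that this chain has an infinite invariant Radon measure $\nu$, unique up to a factor. Buraczewski [9] proved, under moment and spread-out assumptions, that $\nu$ behaves at infinity like $C_\pm\,dx/|x|$. His result was extended in [6, 7]. For recent work on matrix coefficients, see [2, 13].

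One reason for the interest in $\nu$ is that it takes the place of the harmonic measure. In the critical case the random walk driven by $\mu$ has only constant bounded harmonic functions, but $g\mapsto\nu(g^{-1}I)$ is positive and harmonic for every bounded interval $I$; see [5]. It is natural to ask whether invariant measures account for all positive harmonic functions. Martin boundaries were described by Elie [11] for spread-out laws on the connected affine group, and by Damek, Hulanicki and Urban [10] for critical diffusions on $NA$ groups. Both settings rely on the presence of a density.

The basic example without a density is a finitely supported law on the group

$$BS(1,q)=\{x\mapsto q^kx+b:\ k\in\mathbb Z,\ b\in\mathbb Z[1/q]\},\qquad q\ge2 .$$

Its bounded harmonic functions are well understood [14]. Positive harmonic functions have been classified for two related models: isotropic and semi-isotropic walks on lamplighter groups and Diestel–Leader graphs [8, 19], and Brownian motion on treebolic spaces [4]. These models have large symmetry groups, which reduce the problem to a tree or a half-plane. A walk on $BS(1,q)$ has no such symmetry. As far as we know, the classification was open for every such walk, including the simple random walk.

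We solve this problem in the critical case (Theorem 2.2). The minimal harmonic functions are the constant and the kernels

$$P(g,x)=\frac{d(g\nu)}{d\nu}(x),$$

where $x$ runs over the real and $q$-adic lines and $\nu$ is the invariant measure on the corresponding line. A priori this formula makes sense only for almost every $x$. We show that it extends continuously, and that exactly one minimal function lies over *every* point. We do not treat walks with drift, and we do not describe the nonminimal points of the Martin compactification.

Section 2 contains the statement and an outline of the proof. Section 3 deals with the one-dimensional walk $\log(A_1\cdots A_n)$. Section 4 turns these results into two-sided estimates on the group, and Section 5 completes the proof.

**2. Harmonic functions on $BS(1,q)$.**

2.1. *Main theorem.* Write $\Gamma=BS(1,q)$, with product $(b,a)(b',a')=(b+ab',aa')$ and identity $e$. The group acts on $\mathbb R$ and on $\mathbb Q_q=\prod_{p\mid q}\mathbb Q_p$. Our assumptions are:

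$$\operatorname{supp}\mu\text{ is finite and generates }\Gamma\text{ as a semigroup},\qquad \mathbb E\log A_1=0. \tag{2.1}$$

The following is a special case of a known result.

THEOREM 2.1 ([3]). *Under (2.1) there is a nonzero Radon measure $\nu$ on $\mathbb R$ with $\mu*\nu=\nu$. It is unique up to a factor.*

Let $Z_n=(b_n,a_n)$ be the right random walk on $\Gamma$. A function $h$ is *harmonic* if $h(g)=\sum_{g'}\mu(g')h(gg')$. For $h>0$, let $\mathbb P^h$ be the law of the $h$-transformed walk started at $e$. We say that $Z_n$ converges to $x\in\mathbb R$ if $a_n\to0$ and $b_n\to x$ in $\mathbb R$. It converges to $x\in\mathbb Q_q$ if $a_n\to\infty$ and $b_n\to x$ in $\mathbb Q_q$. Put $\partial=\mathbb R\sqcup\mathbb Q_q$.

THEOREM 2.2. *Assume (2.1).*

(i) *For every $x\in\partial$ there is exactly one positive harmonic function $h=P(\cdot,x)$ such that $h(e)=1$ and $Z_n\to x$, $\mathbb P^h$-a.s. For each $g$, the map $x\mapsto P(g,x)$ is continuous.*

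(ii) *The normalized minimal harmonic functions are $1$ and $P(\cdot,x)$, $x\in\partial$. Thus every positive harmonic function has a unique representation*

$$h(g)=c+\int_\partial P(g,x)\,dm(x),$$

*with $c\ge0$ and $m$ a finite positive measure.*

(iii) *The measure $\nu$ satisfies $d(g\nu)/d\nu=P(g,\cdot)$ on $\mathbb R$. The same identity holds on $\mathbb Q_q$ for a nonzero invariant Radon measure on $\mathbb Q_q$.*

Orbits of $\Gamma$ are dense in $\mathbb R$, so $\nu$ has full support, and we obtain a local counterpart of the results at infinity.

COROLLARY 2.3. *For every $x\in\mathbb R$ and $g\in\Gamma$, the ratio $\nu(g^{-1}I)/\nu(I)$ tends to $P(g,x)$ as the interval $I$ shrinks to $x$.*

2.2. *Reductions and sketch of the proof.* We use the following standard facts ([18], Section 24). A positive harmonic function $h$ is a unique mixture of normalized minimal ones, and $\mathbb P^h$ is the corresponding mixture of laws. For minimal $h$, shift-invariant events are trivial. Distinct normalized minimal functions have mutually singular laws.

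We may replace $\mu$ by $\mu'=n^{-1}\sum_{j=1}^n\mu^{*j}$. Indeed, if $h$ is minimal for $\mu'$, its $\mu$-average is $\mu'$-harmonic and at most $nh$. It therefore equals $\chi h$ for a constant $\chi$, and necessarily $\chi=1$. The $h$-process for $\mu'$ is that for $\mu$ observed at times with bounded gaps, so convergence is unaffected. We can thus assume that the support contains $(0,q^{\pm1})$ and $(d,1)$ for $-1\le d<q$.

Let $|g|$ denote word length. We have Harnack's inequality $h(gg')\le\Theta_0^{|g'|}h(g)$. For fixed $r$ and $u\in q^{-r}\mathbb Z$, we also have $|(u,1)|\le C\log(2+|u|)$.

The next lemma adapts an argument of Margulis [16].

LEMMA 2.4. *If $h$ is minimal and nonconstant, then $\mathbb P^h$-a.s. $a_n\to0$, or $\mathbb P^h$-a.s. $a_n\to\infty$.*

PROOF. Otherwise $a_n$ returns infinitely often to a fixed finite set, almost surely. Let $g=(u,1)$. Along these times $Z_n^{-1}gZ_n$ stays in a finite set. Hence the martingale $h(gZ_n)/h(Z_n)$ has a positive limit, and the laws of the minimal functions $h(g\,\cdot)$ and $h$ are not singular. So $h(g\,\cdot)=\chi(u)h$, where $\chi$ is multiplicative. Harnack's inequality gives $\chi(u)^n\le Cn^C$ for all $n\ge1$ and every fixed $u$, whence $\chi=1$. Then $h$ is a positive harmonic function of a recurrent walk on $\mathbb Z$, and is constant. $\square$

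We treat the two directions together. Fix $\tau=q$ (boundary $\mathbb Q_q$) or $\tau=1/q$ (boundary $\mathbb R$), and call $k$ the *level* of $(b,\tau^k)$. A step $(B,A)$ made from level $i$ adds $\tau^iB$ to $b$. We call $B$ its *mark*, and the sum of these contributions over a set of steps their *total*. Fix $R\ge2$ such that steps change the level by at most $R$ and all marks lie in $q^{-R}\mathbb Z$.

With a small fixed probability, a step is declared *free*. It is then $(d,1)$, with $d$ uniform in $\{0,\dots,q-1\}$. We choose this probability so that $(\pm1,1)$ and the *unit steps* $(0,\tau^{\pm1})$ remain possible as nonfree steps. The *skeleton* of a path is its sequence of levels together with the labels "free". Given the skeleton, the marks are independent. Different strings of digits have different sums, so

$$\mathbb P(\text{the total has a given value}\mid\text{skeleton})\le q^{-\#\{\text{levels with a free step}\}}. \tag{2.2}$$

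Totals do not depend on the order of the steps. We therefore read a path level by level, in the manner of Knight [15]. Conditioning on convergence to $x$ prescribes one digit at each level. A level with a free step supplies its digit with probability exactly $1/q$, so $x$ is felt only at levels that are rarely visited.

This leads to a pinning model whose potential is arbitrary, since it depends on the digits of $x$. Its gaps have weights comparable to $1/(j\log^2j)$, the marginal case studied for random potentials in [1]. If there are infinitely many pinned levels, we prove uniqueness by exchanging two crossing configurations, in the spirit of the Karlin–McGregor argument. If there are finitely many, we show that all solutions have a common component. Finally, the two possibilities cannot occur for the same $x$.

**3. The walk of levels.** This section concerns skeletons only. The *weight* $w$ of a collection of steps is the product of their probabilities. The letters $C,c$ denote positive constants.

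3.1. *Words and strips.* Consider a path that starts below level $k$ and ends, or eventually stays, in $[k,\infty)$. Split it each time it lands in $[k,\infty)$ from below, or in $(-\infty,k)$ from above. This gives *lower* and *upper pieces*, each step belonging to the side from which it is made. The landing levels, minus $k$, form the *word* at $k$,

$$s=(l_0,j_1,l_1,\dots,j_n,l_n),\qquad |s|=n .$$

The upper pieces are $n$ *finite excursions*, from $l_{i-1}$ to $j_i$, and a *final piece* starting at $l_n$. Any lower and upper pieces with the same word fit together into a path. Level $k$ is a *cut* if its word is $(0)$.

Let $\pi(l,j)$ be the probability that the walk from $l\ge0$ first enters $(-\infty,0)$ at $j$. It is bounded below for all $j$ that can occur. Put $\pi(s)=\prod_i\pi(l_{i-1},j_i)$.

The *strip* over $[k,l)$ is what remains of the upper pieces at $k$ when the steps from levels $\ge l$ are erased. We retain the order of the steps and the word $s'$ at $l$. On strips $\gamma$ over $[0,r)$ with initial word $s$, define the measure

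$$M_{s,r}(\gamma)=w(\gamma)\,\pi(s')/\pi(s).$$

These measures multiply under concatenation of strips. To obtain $M_{s,r}$, run $|s|$ independent excursions conditioned on their endpoints. Then run the walk from $l_n$, killed below $0$, and stop it at one of its entrances into $[r,\infty)$, summing over the choice of entrance. Conditioning an excursion changes probabilities by bounded factors. In particular, the highest level $D$ reached by the finite excursions (zero if there are none) satisfies

$$\mathbb P(D\ge y)\le C|s|/y,\qquad y\ge1. \tag{3.1}$$

3.2. *Cuts.* Let $u^l_j$ be the probability that the walk from $l$ leaves $[0,j)$ exactly at $j$. Let $f^l_j$ be the probability that it does so with no cut in $(0,j)$. We omit the superscript when $l=0$.

LEMMA 3.1. *We have $u_j\le C/(j+1)$ and $f_j\sim c/(j\log^2j)$. For every $l$, the ratio $f^l_j/f_j$ has a finite limit.*

PROOF. Ladder heights are bounded and aperiodic, so the laws of overshoots over distant levels converge exponentially fast. Let $p_j$ be the probability of leaving $[0,j)$ upward from $l$. Apply the Markov property at the exit time to the overshoot over $j$ of the unkilled walk. This shows that on upward exit the overshoot has $p_j$ times its limit law, up to an exponentially small error.

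Let $\Phi(l)<0$ be the mean first negative position. In the same way, the exit position integrated over downward exits equals $\Phi(l)-\Phi(\infty)p_j$, up to such an error. Optional stopping now gives

$$p_j=\frac{l-\Phi(l)}{j+j_0}+O(e^{-cj}),\qquad u^l_j=\frac{c_l}{j+j_0}+O(e^{-cj}),$$

with $j_0,c_l>0$. Thus $U^l(z)=\sum_ju^l_jz^j$ continues to a disc of radius greater than one, slit along $[1,\infty)$. Near $1$,

$$U^l(z)=c_l\Lambda+c_l'+O(|(1-z)\Lambda|),\qquad\Lambda=-\log(1-z).$$

Decomposing at the first cut gives $\sum_{j\ge1}f_jz^j=1-1/U$, and $\sum_jf^l_jz^j=U^l/U$ for $l>0$. The first identity shows that $U$ has no zero in the closed unit disc. In a smaller slit disc both functions are therefore holomorphic, with expansions $\alpha_0+\alpha_1\Lambda^{-1}+\alpha_2\Lambda^{-2}+O(\Lambda^{-3})$ at $1$. By singularity analysis ([12], Sections VI.2–VI.3), the coefficients of such a function are

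$$-\frac{\alpha_1}{j\log^2j}+O\Big(\frac1{j\log^3j}\Big).$$

For $1-1/U$ we have $\alpha_1=-1/c_0$. $\square$

All $f_j$ are positive. With the convention $f_0=1$, we have

$$f_{j'}\le Cf_j\quad(j'\ge j/2),\qquad f_{j-r}\le C(1+r)^2f_j,\qquad f*f\le Cf. \tag{3.2}$$

Fix $\eta\in(0,1)$ so small that $\sum_{n\ge0}\eta^nf^{*(n+1)}\le Cf$. Let $\kappa$ be the number of cuts in $(0,j)$. Our reference measure on strips over $[0,j)$ is

$$Q_{s,j}=f_j^{-1}\,\eta^\kappa\,\mathbf 1_{\{s'=(0)\}}\,M_{s,j}.$$

The restriction of $Q_{(0),j}$ to $\{\kappa=0\}$ is a probability measure, which we denote by $Q^0_j$.

LEMMA 3.2. *For $y,d\ge1$,*

$$Q_{s,j}(1)\le C(1+|s|),\qquad Q_{s,j}(D\ge y)\le C|s|y^{-1/2}, \tag{3.3}$$

$$M_{s,j}(\eta^\kappa e^{-|s'|/d})\le C^d(1+|s|)f_j\qquad(j\ge0). \tag{3.4}$$

*For each $r$, the law under $Q^0_j$ of the strip over $[0,r)$ converges in total variation as $j\to\infty$.*

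PROOF. The cuts of the strip are the cuts of the final piece that lie above $D$. At bounded cost we can let the final piece start at $0$, by adding unit steps. If $D\le j/2$, decompose it at its last cut not exceeding $\max(D,R)$. Its weight, with the factor $\eta^\kappa$, is at most

$$C\sum_{i\le\max(D,R)}u_if_{j-i}\le C\log(2+D)f_j .$$

If $j/2<D<j$, use the bound $C/j$. Averaging with (3.1) gives (3.3).

Any strip can be extended to a cut $\lceil Cd\rceil$ levels higher. The finite excursions at its top stay below that level with probability at least $e^{-|s'|/d}$, by (3.1). The final piece can go straight up, at cost $c^d$, including the factors $\eta$. So (3.4) follows from (3.3) and (3.2).

Finally,

$$M_{s,j}(\kappa=0,\ s'=(0))=\mathbb E\Big[f_j^{l_n}+\sum_{1\le i\le D}u_i^{l_n}f_{j-i};\ D<j\Big].$$

After division by $f_j$ this converges, by Lemma 3.1 and (3.3), and it is at most $C(1+|s|)$. This bound is integrable for the word at level $r$, by (3.5) below. Dominated convergence proves the last claim. $\square$

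3.3. *Weak levels.* Let $m_i$ be the number of steps from level $i$, and put $T(I)=\sum_{i\in I}m_i$. Let $\xi_i$ count the free steps at level $i$ that are immediately followed by a step to $i-1$. We call $i$ *weak* if $\xi_i=0$. Every cut is weak, and so is every level without a free step.

LEMMA 3.3. *Let $T=T([0,r))$. Then $|s'|\le|s|+T$ and*

$$M_{s,r}(T=t)\le\min\{1,\ e^{C(1+|s|)-ct/r^2}\}. \tag{3.5}$$

*If $r\ge R$, then $|s'|\le T$. In this case, for $\xi=|s'|$ or $\xi=\xi_i$ with $0<i<r$,*

$$M_{s,r}(e^{-\xi};\,T=t)\le Ce^{-c|s|/r-ct/r^3}. \tag{3.6}$$

PROOF. The bounds on $|s'|$ are immediate. In the probabilistic description of $M_{s,r}$, at most one choice of entrance gives $T=t$. From any level of $[0,r)$, a piece ends within $Cr^2$ steps with probability at least $c$. This gives (3.5).

By the gambler's ruin estimate, from any level of $[0,r)$ there is probability at least $c/r$ of a *success* within $Cr^2$ steps and before the piece ends. A success means an occurrence counted by $\xi_i$ or, respectively, an entrance into $[r,\infty)$.

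Run the pieces in succession and divide them into trials. A trial ends at a success, at the end of a piece, or after $Cr^2$ steps from $[0,r)$. On $\{T=t\}$ at least $\max(|s|,\lfloor t/Cr^2\rfloor)$ trials are completed. The number of successes is at most $\xi+1$, and (3.6) follows. $\square$

Put $\lambda=q^{1/4}$. For a strip over $[0,j)$, counting only its own steps, let

$$\rho^-=\max_r\lambda^{-r}T([0,r)),\qquad\rho^+=\max_r\lambda^{-r}T([j-r,j)).$$

Given $n_0\ge1$, call $i$ *rough* if $T([i-d,i+d])\ge n_0\lambda^{2d+1}$ for some $d\ge R$. At a level that is not rough,

$$\sum_{i'}q^{-|i'-i|}m_{i'}\le Cn_0, \tag{3.7}$$

with $C$ independent of $n_0$.

PROPOSITION 3.4. *The following hold uniformly in $j\ge R$.*

(a) *$Q_{s,j}((\rho^-+\rho^+)^p)\le C_p(1+|s|)^{C_p}$ for every $p$.*

(b) *The $Q_{s,j}$-measure of the event that a finite excursion at level $i$ reaches $i+y$ is at most $C_i(1+|s|)^Cy^{-1/2}$.*

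(c) *For every $n$, $Q^0_j(\xi_i\le n\text{ for some }\Delta\le i<j-\Delta)\to0$ as $\Delta\to\infty$.*

(d) *For every $\Theta\ge1$ there is $n_0$ such that $Q_{s,j}(\Theta^{\#\{\text{rough weak levels}\}})\le C(1+|s|)^C$.*

PROOF. By (3.5), for all $p$ and $C_1$,

$$\sum_rC_1^r\,M_{s,r}(T^p;\,T\ge\lambda^r)\le C(1+|s|)^C. \tag{3.8}$$

Indeed, the terms decay faster than exponentially once $r$ exceeds $C\log(2+|s|)$.

Split the strip at $r$ and apply (3.2) and (3.3) to the remainder. Then (3.8) gives (a) for $\rho^-$. For $\rho^+$, split at $j-r$ and use (3.6) with $\xi=|s'|=0$, followed by (3.4). This yields, for $r\ge R$,

$$Q_{s,j}\big(T([j-r,j))=t\big)\le C^r(1+|s|)e^{-ct/r^3},$$

which suffices.

For (b), split at $i$ and use (3.3) and (3.5).

For (c), split at both ends of $[i-R,i+R]$. By (3.3), (3.6) and (3.4), $Q^0_j(\xi_i\le n)\le C_nf_if_{j-i}/f_j$. The sum over $\Delta\le i<j-\Delta$ is at most $C_n\sum_{i\ge\Delta}f_i$.

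We turn to (d). Each rough weak level is the center of an interval witnessing its roughness. Intersect these intervals with $[0,j)$. Every resulting interval $I$ has length at least $R$ and satisfies $T(I)\ge n_0\lambda^{|I|}$. Moreover, it has a weak center, or ends at $j$, or begins at $0$. By Vitali's lemma there is a disjoint subfamily whose total length is at least a third of the number of rough weak levels.

We sum over all such families, giving each interval the factor $\Theta^{3|I|}$, and integrate from right to left. The last gap, of length $g$, contributes at most $Cf_g$ times one plus the length of its initial word. Suppose that a bound of this form holds to the right of an interval of length $r$ of one of the first two kinds. Apply (3.6) to the interval and (3.4) to the gap before it. The form of the bound is preserved, with a further convolution by $f*k$, where

$$k_r=C^r\Theta^{3r}\sum_{t\ge n_0\lambda^r}(1+t)e^{-ct/r^3}.$$

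By (3.2), $f*k\le\delta f$, where $\delta\to0$ as $n_0\to\infty$. Since $f*f\le Cf$, the sum over the number of intervals is at most $Cf_j$ for large $n_0$. At most one interval is of the third kind. By (3.8) it contributes a factor polynomial in $|s|$. $\square$

We fix $n_0$ as in (d), with $\Theta=(q/\eta)^3$.

**4. Contacts.**

4.1. *Finite approximations.* A *cell* of height $K$ is a set of points $(\beta+v\tau^K,\tau^{K+i})$ with $0\le i<R$, where:

- if $\tau=q$, then $\beta\in\mathbb Z[1/q]$ and $v$ ranges over $\mathbb Z$;
- if $\tau=1/q$, then $\beta\in\tau^{K-1}\mathbb Z$ and $v$ ranges over $[0,q)\cap q^{-R}\mathbb Z$.

For large $K$, cells partition the possible positions at the first time $\theta_K$ when the level is at least $K$.

A *system* is a positive function $\varphi$ on a cell that satisfies Harnack's inequality with the constant $\Theta_0$. Examples are constants and restrictions of positive harmonic functions. Extend $\varphi$ by zero and put

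$$h_\varphi(g)=\mathbb E_g\varphi(Z_{\theta_K}).$$

This function is harmonic below level $K$; its finiteness follows from the estimates below. Let $\mathbb P_\varphi$ be the law of the walk from $e$ up to $\theta_K$, weighted by $\varphi(Z_{\theta_K})/h_\varphi(e)$.

An *$x$-limit* is a pointwise limit of $h_{\varphi_n}/h_{\varphi_n}(e)$, where $K_n\to\infty$ and the $b$-coordinates of the cells tend to $x$. By Harnack's inequality such limits exist for every $x$, and they are positive and harmonic.

Choose the base point of a cell in the form $\beta=x_K$, where

$$x_k=x_0+\sum_{0\le i<k}d_i\tau^i,\qquad d_i\in\mathbb Z,\quad|d_i|\le2q .$$

Here $x_0\in\mathbb Z[1/q]$, and $x_0\in\mathbb Z$ if $\tau=1/q$. When the cells tend to $x$, we can arrange that $x_0$ and each $d_i$ eventually agree with those of one fixed expansion of $x$. Put $z_*=(x_K,\tau^K)$. On the cell,

$$\varphi\le C(1+|v|)^C\varphi(z_*). \tag{4.1}$$

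Write the total of the lower pieces at level $k$ as $x_k+v_k\tau^k$. For a path ending in the cell, $v_k\in q^{-R}\mathbb Z$. We call $v_k$ the *carry*, and $(s_k,v_k)$ the *state* at $k$, where $s_k$ is the word. Given the state, the lower and upper pieces are independent under $\mathbb P_\varphi$. For $k<l$,

$$\begin{aligned}|v_l|&\le q^{k-l}|v_k|+C+C\sum_{k\le i<l}q^{i-l}m_i&&(\tau=q),\\ |v_k|&\le q^{k-l}|v_l|+C+C\sum_{k\le i<l}q^{k-i}m_i&&(\tau=1/q).\end{aligned} \tag{4.2}$$

Fix a sufficiently large multiple $n_1$ of $n_0$. Let $\mathcal C$ be the finite set of states with $|s|,|v|\le n_1$ that occur in some path of some system. It contains $o=((0),0)$. A level $k\ge1$ is a *contact* if its state belongs to $\mathcal C$. The top level $K$ always counts as a contact, with a single formal state. The strip between consecutive contacts is a *jump*.

For $\sigma,\sigma'\in\mathcal C$ we define three quantities. Marks are included in all weights.

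- $G(k,\sigma)$ is $q^k$ times the total weight of lower pieces starting at $e$ and having state $\sigma$ at $k$.
- $H(k,\sigma)$ is $q^{-k}$ times the total weight of upper pieces compatible with $\sigma$, including the final factor $\varphi$.
- $J(k,\sigma;l,\sigma')$ is $q^{l-k}$ times the total weight of jumps from $(k,\sigma)$ to $(l,\sigma')$.

For $l=K$, we sum over the cell in the definition of $J$, with factors $\varphi/\varphi(z_*)$, and we put $H(K)=q^{-K}\varphi(z_*)$. Otherwise $G(k)$ and $H(k)$ denote sums over $\sigma$. A given jump has probability $GJH/h_\varphi(e)$.

4.2. *Two-sided estimates.* Let $\mathcal X$ be a property of skeleton strips that persists when a strip is extended upward. Put $\varepsilon_s(\mathcal X)=\sup_jQ_{s,j}(\mathcal X)^{1/3}$.

PROPOSITION 4.1. *If $\sigma=(s,v)\in\mathcal C$, the jumps with property $\mathcal X$ contribute at most $C\varepsilon_s(\mathcal X)f_{l-k}$ to $J(k,\sigma;l,\sigma')$. In particular, $J\le Cf_{l-k}$. If $\tau=1/q$, this holds for arbitrary initial carry $v$.*

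PROOF. The word at $l$ has bounded length. At bounded cost, the skeleton can therefore be extended to a cut a fixed number of levels higher.

Suppose that a level $i\in(k,l-R)$ is not rough. By (3.7) and (4.2), $|s_i|\le Cn_0$ and $|v_i|\le n_1/q+Cn_0$. Then $i$ is a contact, which is excluded. So all but boundedly many weak levels are rough. Since cuts are weak,

$$q^{\#\{\text{weak levels}\}}\le C\eta^\kappa(q/\eta)^{\#\{\text{rough weak levels}\}}.$$

By (2.2), the contribution in question is at most

$$Cf_{l-k}\,Q_{s,j}\Big((q/\eta)^{\#\{\text{rough weak levels}\}}(1+\rho^+)^C\,\mathbf 1_{\mathcal X}\Big),$$

where $j$ is the length of the extended strip. The factor involving $\rho^+$ is needed only for $l=K$ and $\tau=q$. In that case it comes from (4.1) and (4.2), and (2.2) is applied modulo $q^K\mathbb Z$. Hölder's inequality and Proposition 3.4(a), (d) finish the proof. For $\tau=1/q$ we did not use the initial carry. $\square$

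A *link* is a strip between two contacts with at most $n_2$ contacts in between. Define $\bar J$ like $J$, using links instead of jumps.

PROPOSITION 4.2. *There are $L$ and $n_2$ such that $\bar J(k,\sigma;l,\sigma')\ge cf_{l-k}$ whenever $l-k\ge L$.*

PROOF. Let $\sigma=(s,v)$ and $\sigma'=(s',v')$. For $l=K$ take $\sigma'=o$, so that the path ends at $z_*$. The strip must have total $x_l+v'\tau^l-x_k-v\tau^k$. We build it from three parts. Put $\omega=\min(\tau^k,\tau^{l-1})$.

The *left part* consists of the finite excursions required by $s$ and a beginning of the final piece, ending at level $k+L_0$. The *right part* starts at level $l-L_0$ and realizes the word $s'$ at $l$. If $\tau=q$, we require the total of the left part to be $-v\tau^k$ modulo $\omega\mathbb Z$. If $\tau=1/q$, we require the total of the right part to be $v'\tau^l$ modulo $\omega\mathbb Z$.

Such parts exist. Each state occurs in some path, whose upper, respectively lower, pieces have the required residue, and unit steps can be added without changing a total. Since $\mathcal C$ is finite, we fix these parts once and for all. We take $L_0>2R$ so large that they stay within $L_0$ levels of $k$ and $l$, and we put $L=4L_0$.

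The *central part* goes from $k+L_0$ to $l-L_0$ and has skeleton law $Q^0_{l-k-2L_0}$. Let

$$I=[k+L_0+\Delta,\ l-L_0-\Delta).$$

Call the central part *good* if $\rho^\pm\le\Delta$ and $\xi_i>n_1$ for all $i\in I$. By Proposition 3.4(a), (c), this has probability at least $9/10$ for large $\Delta$. On this event, single out the first free step at each level of $I$, and sample all other marks from their usual laws.

The total $V$ still to be supplied belongs to $\omega\mathbb Z$, and $|V|\le C\max(\tau^k,\tau^l)$. Expand $V$ in base $q$. Give the singled-out steps the digits of $V$ at the levels of $I$; this costs exactly $q^{-|I|}$. Two remainders are left. One is a bounded multiple of $\omega$. The other is a bounded multiple of $\tau^i$, where $i$ is adjacent to $I$. Supply them by bounded sequences of unit steps and steps $(\pm1,1)$, inserted immediately before and after the central part.

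No level of $I$ is a contact, so the result is a link with $n_2=2(L_0+\Delta)$. Each link is obtained in boundedly many ways. The total weight is therefore at least $cq^{k-l}f_{l-k}$. If $I$ is empty, use a central part made of unit steps and supply all of $V$ at the level corresponding to $\omega$. $\square$

Put $\widehat H(k)=\sum_{k<l\le K}f_{l-k}H(l)$.

COROLLARY 4.3. *For $0\le k\le K-L$ and $\sigma\in\mathcal C$,*

$$H(k,\sigma)\asymp\widehat H(k)\asymp\widehat H(k+1). \tag{4.3}$$

*Given the lower pieces at a contact $(k,\sigma)$ with $k\le K-L$, the next jump has property $\mathcal X$ with probability at most $C\varepsilon_s(\mathcal X)$. If $k\le K-2L$, the level $k+L$ is a cut with conditional probability at least $c$.*

PROOF. Proposition 4.1 gives $H(k,\sigma)\le C\widehat H(k)$ for all $k<K$. With (3.2), this gives $\widehat H(k)\asymp\widehat H(k+1)$ for $k+1<K$. At most $n_2+1$ links of a path start at a given contact. Hence

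$$H(k,\sigma)\ge c\sum_{l\ge k+L}f_{l-k}H(l)\ge c\widehat H(k+L-1)\ge c\widehat H(k).$$

The other assertions follow from (4.3) and the two propositions. $\square$

It remains to control the beginning of the path. Let $\gamma$ be the skeleton of the lower pieces at level $1$, and let $s$ be its word. The *initial jump* goes from level $1$ to the first contact above $1$. From now on constants may depend on $x_0$, except in Proposition 5.2.

LEMMA 4.4. *There is a function $\Omega$, with $\sum_\gamma\Omega(\gamma)(1+|s|)^p<\infty$ for every $p$, such that*

$$\mathbb P_\varphi(\gamma,\text{ the initial jump ends at }l\text{ and has property }\mathcal X)\le\Omega(\gamma)\,\varepsilon_s(\mathcal X)\frac{f_{l-1}H(l)}{h_\varphi(e)}.$$

*Moreover, $\widehat H(1)\le Ch_\varphi(e)$ for large $K$.*

PROOF. Let $N=\sum_{i\le0}q^im_i$, and let $\zeta$ be the number of levels $i\le0$ with a free step. If $\tau=q$, then $|v_1|\le C(1+N)$. Repeat the proof of Proposition 4.1, exempting the first $C\log(2+N)$ levels from the roughness argument. We obtain the stated bound with

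$$\Omega(\gamma)=Cw(\gamma)\pi(s)\,q^{-\zeta}(1+|s|+N)^C .$$

On $\{|s|=n\}$, the measure $w(\gamma)\pi(s)$ is the law of the lower skeleton of the unconditioned walk, stopped at its $(n+1)$st entrance into $[1,\infty)$. All moments of $N$ grow at most polynomially in $n$. Each lower piece has conditional probability at least $c/r$ of making a free step at a given level of $(-r,0]$. Hence $\mathbb P(\zeta<r)\le re^{-cn/r}$. Taking $r=\lceil\sqrt n\,\rceil$ proves summability.

Finally, $h_\varphi(e)\ge G(2,o)H(2,o)\ge c\widehat H(1)$. $\square$

**5. Proof of Theorem 2.2.**

5.1. *Convergence to the boundary.*

PROPOSITION 5.1. *Let $h$ be the $x$-limit of systems $\varphi_n$. Then $Z_t\to x$, $\mathbb P^h$-a.s. For every $j$, the law under $\mathbb P_{\varphi_n}$ of the lower pieces and the word at level $j$ converges in total variation to their law under $\mathbb P^h$.*

PROOF. The laws of initial segments converge, because the normalized harmonic functions converge. By Lemma 4.4, the lowest level of the path is tight.

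Let $\mathcal B_y$ be the event that the path goes below $j$ after reaching $j+y$. We claim that

$$\lim_{y\to\infty}\limsup_n\mathbb P_{\varphi_n}(\mathcal B_y)=0. \tag{5.1}$$

Put $k_0=j$, and let $k_1<k_2<\cdots$ be the contacts above $j$. On $\mathcal B_y$ there is no cut in $(j,j+y]$. By Corollary 4.3,

$$\mathbb P_{\varphi_n}(\mathcal B_y,\ k_r+L\le j+y)\le(1-c)^{\lfloor r/L\rfloor}.$$

On the rest of $\mathcal B_y$, take the first $i<r$ with $k_{i+1}-k_i\ge y'=\lfloor(y-L)/r\rfloor$. A finite excursion at level $k_i$ then reaches $k_i+y'$ within a single jump. This jump is one of the first $r$ jumps starting above $j$, or it starts at or below $j$. By Proposition 3.4(b), Corollary 4.3 and Lemma 4.4, the probability of this is at most $C_{j,r}(y')^{-1/6}$. Letting $y\to\infty$ and then $r\to\infty$ proves (5.1).

Under $\mathbb P^h$ the levels are bounded below. By Harnack's inequality they cannot remain bounded, and (5.1) shows that they tend to infinity. Outside $\mathcal B_y$, the lower pieces at $j$ are determined by the path up to $\theta_{j+y}$. This gives convergence in total variation.

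If $\tau=q$, the total of the lower pieces at $j$ equals $x_j$ modulo $q^{j-R}\mathbb Z$, so $b_t\to x$. Let $\tau=1/q$. By Proposition 3.4(a), Corollary 4.3 and Lemma 4.4, all jumps starting at or below $j$ have $\rho^-\le q^{j/2}$, except with probability $Cjq^{-j/2}$. In that case (4.2) gives $m_j+|v_j|\le Cq^{3j/4}$. This estimate passes to $\mathbb P^h$. By the Borel–Cantelli lemma, the series defining $\lim b_t$ converges absolutely, and its sum is $x$. $\square$

PROPOSITION 5.2. *Every nonconstant normalized minimal harmonic function $h$ is an $x$-limit for some $x\in\partial$.*

PROOF. Use Lemma 2.4 to choose $\tau$ so that the levels tend to $+\infty$. Then $h(g)=\mathbb E_gh(Z_{\theta_K})$ below level $K$. Under $\mathbb P^h$, let $\varphi_K$ be the restriction of $h$ to the cell containing $Z_{\theta_K}$. For fixed $g$ and large $K$, the mean of $h_{\varphi_K}(g)/h_{\varphi_K}(e)$ is $h(g)$. Any limit law of these random functions is carried by normalized harmonic functions and has barycenter $h$. By minimality, they converge to $h$ in probability.

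If $\tau=q$, then $b_t$ converges in $\mathbb Q_q$, and we are done.

Let $\tau=1/q$. After a left translation by some $(0,\tau^k)$, we may assume that the event $\mathcal A$ that all levels are nonnegative has positive probability. Consider a cell with $\lfloor\beta\rfloor=n$, and take $x_0=n$. A path from $e$ that stays at nonnegative levels is a final piece at level $0$ with initial carry $-n$. By (4.2), its first jump satisfies $|n|\le C(1+\rho^-)$.

Propositions 4.1 and 3.4(a) bound the total weight of these paths, for every $p$, by

$$C_p(1+|n|)^{-p}\widehat H(0)\le C_p'(1+|n|)^{-p}H(0,o)\le C_p'(1+|n|)^{-p}h_\varphi((n,1)).$$

The constants do not depend on $n$. Summing over these cells gives

$$\mathbb P^h(\mathcal A,\ \lfloor b_{\theta_K}\rfloor=n)\le C_p'(1+|n|)^{-p}h((n,1)).$$

Since $h((n,1))$ grows at most polynomially, $b_{\theta_K}$ is tight on $\mathcal A$. We can therefore choose a bounded sequence of cells whose normalized functions tend to $h$, and then a subsequence of cells tending to some $x$. $\square$

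5.2. *Uniqueness.*

PROPOSITION 5.3. *For every $x$, at most one $x$-limit is minimal.*

PROOF. Consider an $x$-limit $h$, and normalize its systems by $h_{\varphi_n}(e)=1$. The quantities $G,J,\bar J$ eventually depend only on $x$. Pass to a subsequence along which $H_n(k,\sigma)$ and $\widehat H_n(k)$ converge, with limits $H$ and $\widehat H$, and along which

$$E=\lim_{M\to\infty}\lim_{n\to\infty}\sum_{l>M}f_lH_n(l)$$

exists. By Proposition 5.1, the limits describe $\mathbb P^h$. The comparisons (4.3) remain true, and

$$\mathbb P^h(k<l\text{ are consecutive contacts})\le CG(k)f_{l-k}H(l),\qquad\sum_lf_lH(l)<\infty. \tag{5.2}$$

If $E=0$, Proposition 4.1 and Lemma 4.4 show that there are almost surely infinitely many contacts.

Suppose that $h_1\ne h_2$ are minimal $x$-limits, with corresponding quantities $H_i,\widehat H_i,E_i$. Their laws are mutually singular. We distinguish three cases.

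*Case 1: $E_1=E_2=0$.* Choose $i\in\{1,2\}$ by a fair coin and sample a path from $\mathbb P^{h_i}$. Let $p_k$ be the conditional probability of $i=1$, given the lower pieces and the word at $k$. This martingale converges to $\mathbf 1_{\{i=1\}}$. At a contact it equals $H_1/(H_1+H_2)$, evaluated at $(k,\sigma)$. Put

$$R_1=\{k:\widehat H_2(k)<\delta\widehat H_1(k)\},\qquad R_2=\{k:\widehat H_1(k)<\delta\widehat H_2(k)\}.$$

By (4.3), for small $\delta$ these sets are at distance at least $L$. Moreover, $p_k>3/4$ at contacts in $R_1$, and $p_k<1/4$ at contacts in $R_2$. Under $\mathbb P^{h_i}$, all but finitely many contacts lie in $R_i$.

A link joining the two sets contains a jump over which $p$ changes by at least $1/(2n_2+2)$. The squared increments of $p$ between successive contacts have total expectation at most one, and each jump belongs to at most $(n_2+1)^2$ links. The expected number of links joining the two sets is therefore finite. Proposition 4.2 gives

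$$\sum_{\substack{k<l\\ (k,l)\in(R_1\times R_2)\cup(R_2\times R_1)}}G(k)f_{l-k}\,(H_1(l)+H_2(l))<\infty. \tag{5.3}$$

Now take independent paths with laws $\mathbb P^{h_1}$ and $\mathbb P^{h_2}$. Their sets of contacts are infinite and eventually disjoint. Hence there are infinitely many quadruples

$$k<k'<l<l',\qquad k,l\in R_1,\quad k',l'\in R_2,$$

such that $(k,l)$ is a jump of the first path and $(k',l')$ is a jump of the second.

One of $l-k$ and $l'-k'$ is at least $(l'-k)/2$, and both exceed $l-k'$. By (3.2),

$$f_{l-k}f_{l'-k'}\le Cf_{l'-k}f_{l-k'}.$$

So, by (5.2), the expected number of quadruples is at most

$$C\sum\big[G(k)f_{l'-k}H_2(l')\big]\big[G(k')f_{l-k'}H_1(l)\big].$$

This is finite by (5.3), a contradiction.

*Case 2: $E_1=0<E_2$.* In the systems defining $h_2$, at most $(n_2+1)^2$ links of a path go from a level $\le M$ to a level $>M'$, where $M'>M+L$. Apply Proposition 4.2, and let $n\to\infty$ and then $M'\to\infty$. We get $E_2\sum_{k\le M}G(k)\le C$. Hence

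$$\sum_kG(k)<\infty .$$

Consider now $\mathbb P^{h_1}$. By (5.2), the expected number of jumps $(k,l)$ with $l>2k$ is at most $C\sum_kG(k)\sum_lf_lH_1(l)<\infty$. There are infinitely many contacts. So, for all large $M$, the interval $[M,2M]$ is covered by jumps that start in $[M/2,2M]$ and have length at most $2M$.

For a dyadic $g\le2M$, cover $[M/2,2M]$ by disjoint intervals $I$ of length $g$, starting from $M/2$. At most one jump with length in $[g,2g)$ starts in $I$. The probability that one does is at most

$$\min\{1,\ Cf_gG(I)H_1(I')\}\le C\big(f_gG(I)H_1(I')\big)^{1/2},$$

where $I'=I+[g,2g)$ and the values on sets denote sums. The intervals $I'$ have bounded overlap, and $H_1([M/2,9M])\le C/f_M$. By the Cauchy–Schwarz inequality, the expected total length of these jumps is at most

$$C\,G([M/2,\infty))^{1/2}\sum_{g}g\,(f_g/f_M)^{1/2}\le CM\,G([M/2,\infty))^{1/2}=o(M).$$

This contradicts the covering. The case $E_2=0<E_1$ is symmetric.

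*Case 3: $E_1,E_2>0$.* Fix a path from $e$ to the state $o$ at level $2$. Continue it by the construction of Proposition 4.2 toward $(l,\sigma')$, on the good event. This defines a measure $\Pi_{n,l,\sigma'}$ of mass at least $9/10$ on paths. A path contains at most $n_2+1$ links starting at level $2$. Thus, on the first $t$ steps and for $M$ large compared with $t$,

$$\mathbb P_{\varphi_n}\ge c\sum_{l>M,\,\sigma'}f_lH_n(l,\sigma')\,\Pi_{n,l,\sigma'}, \tag{5.4}$$

with $c$ independent of $t$.

By Lemma 3.2, the central skeleton has a limit law as $l\to\infty$. Restrict this law to the event that $\rho^-\le\Delta$ and $\xi_i>n_1$ for all $i\ge2+L_0+\Delta$. Carry out the same construction with target $x$. We obtain a measure $\Pi$, of mass at most one, that depends only on $x$.

On the first $t$ steps, $\Pi_{n,l,\sigma'}$ is dominated by $\Pi$ up to an error that vanishes as $n,l\to\infty$. To see this, couple the skeletons and the sampled marks below a high fixed level. With high probability, a good finite skeleton then corresponds to a skeleton in the above event. It remains to compare the first digits of $V$ and the remainder inserted on the left.

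If $\tau=q$, these depend only on data at bounded height. If $\tau=1/q$, the finite and limiting values of $V$ are arbitrarily close, because $\rho^-\le\Delta$ and the targets tend to $x$. The limiting value has no atoms, because every high level has a second, uniformly distributed, free mark. Hence the leading digits agree with probability tending to one.

Let $n\to\infty$ and then $M\to\infty$ in (5.4). On the first $t$ steps we obtain $\mathbb P^{h_i}\ge cE_i\Pi_i$, where $\Pi_i\le\Pi$ has mass at least $9/10$. The two laws therefore have a common part of mass at least $\frac45c\min(E_1,E_2)$, for every $t$. This contradicts their singularity. $\square$

5.3. *Conclusion.*

PROOF OF THEOREM 2.2. Let $h$ be a normalized positive harmonic function whose process converges to $x$. Almost every minimal component of $h$ has the same property. By Propositions 5.1 and 5.2, these components are $x$-limits, and by Proposition 5.3 they coincide. So there is at most one such $h$, and it is minimal. By Proposition 5.1, every $x$-limit is such a function. This defines $P(\cdot,x)$.

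To prove continuity, let $x^{(n)}\to x$. Choose a system approximating $P(\cdot,x^{(n)})$ to within $1/n$ on the ball of radius $n$, with height at least $n$ and cell within $1/n$ of $x^{(n)}$. Every limit point of $P(\cdot,x^{(n)})$ is then an $x$-limit. This proves (i).

The levels of the unconditioned walk are recurrent. By Lemma 2.4, almost all minimal components of $1$ are constant, so $1$ is minimal. Together with Proposition 5.2, this gives (ii).

For (iii), we use a discrete version of a $\sigma$-finite measure familiar from penalization theory [17]. With $\Phi$ as in Lemma 3.1, put $V(k)=k-\Phi(k)$. This function is harmonic for the level walk killed below $0$. It is the limit of $K$ times the probability of reaching $[K,\infty)$ before being killed.

For $g$ at level $k\ge-m$, let $W^m_g$ be $V(k+m)$ times the law of the walk from $g$ conditioned to stay at levels $\ge-m$. The restriction of $W^{m+1}_g$ to such paths is $W^m_g$. Put $W_g=\sup_mW^m_g$. Under $W^m_g$ the levels tend to infinity, and the expected number of visits to level $i$ grows at most linearly. So $b_t$ converges to a limit $b_\infty$.

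Let $\tilde\nu$ be the image of $W_e$ under $b_\infty$. The image of $W_g$ is $g\tilde\nu$, and conditioning on the first step gives $\mu*\tilde\nu=\tilde\nu$.

We check that $\tilde\nu$ is Radon. Paths with lowest level $-m$ have bounded $W_e$-mass, and each visits at least $m/R-1$ negative levels. Given the steps that change the level, each visited level has a free step with probability at least $c$, independently of the others. If $\zeta$ negative levels have a free step, the argument for (2.2) gives

$$\mathbb P(b_\infty\in I\mid\text{skeleton})\le C_Iq^{-\zeta}$$

for bounded $I$. Therefore $\tilde\nu(I)\le C_I\sum_me^{-cm}<\infty$.

For a bounded Borel set $I$ of positive measure, the function $g\mapsto g\tilde\nu(I)$ is harmonic. Its process is $W_e$ conditioned on $b_\infty\in I$. By (i) and (ii), its representing measure is the restriction of $\tilde\nu$ to $I$, that is,

$$g\tilde\nu(I)=\int_IP(g,x)\,d\tilde\nu(x).$$

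The kernels are harmonic for the law $\mu$ we started with, before the reduction of Section 2.2. So $\tilde\nu$ is invariant for that law too. On $\mathbb R$, Theorem 2.1 identifies it with a multiple of $\nu$. $\square$

## REFERENCES

[1] Alexander, K. S. and Zygouras, N. (2010). Equality of critical points for polymer depinning transitions with loop exponent one. *Ann. Appl. Probab.* **20** 356–366.

[2] Aoun, R., Brofferio, S. and Peigné, M. (2026). Local contraction of stochastic affine recursions of $\mathbb R^d$. arXiv:2611.08806.

[3] Babillot, M., Bougerol, P. and Elie, L. (1997). The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case. *Ann. Probab.* **25** 478–493.

[4] Bendikov, A., Saloff-Coste, L., Salvatori, M. and Woess, W. (2016). Brownian motion on treebolic space: positive harmonic functions. *Ann. Inst. Fourier* **66** 1691–1731.

[5] Bougerol, P. and Elie, L. (1995). Existence of positive harmonic functions on groups and on covering manifolds. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 59–80.

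[6] Brofferio, S. and Buraczewski, D. (2015). On unbounded invariant measures of stochastic dynamical systems. *Ann. Probab.* **43** 1456–1492.

[7] Brofferio, S., Buraczewski, D. and Damek, E. (2012). On the invariant measure of the random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case. *Ann. Inst. H. Poincaré Probab. Statist.* **48** 377–395.

[8] Brofferio, S. and Woess, W. (2006). Positive harmonic functions for semi-isotropic random walks on trees, lamplighter groups, and DL-graphs. *Potential Anal.* **24** 245–265.

[9] Buraczewski, D. (2007). On invariant measures of stochastic recursions in a critical case. *Ann. Appl. Probab.* **17** 1245–1272.

[10] Damek, E., Hulanicki, A. and Urban, R. (2001). Martin boundary for homogeneous Riemannian manifolds of negative curvature at the bottom of the spectrum. *Rev. Mat. Iberoamericana* **17** 257–293.

[11] Elie, L. (1982). Comportement asymptotique du noyau potentiel sur les groupes de Lie. *Ann. Sci. École Norm. Sup. (4)* **15** 257–364.

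[12] Flajolet, P. and Sedgewick, R. (2009). *Analytic Combinatorics*. Cambridge Univ. Press.

[13] Grama, I., Mentemeier, S. and Xiao, H. (2026). On the tails of the invariant measure for multidimensional affine stochastic recursions in the critical case. arXiv:2609.25944.

[14] Kaimanovich, V. A. (1991). Poisson boundaries of random walks on discrete solvable groups. In *Probability Measures on Groups X* 205–238. Plenum, New York.

[15] Knight, F. B. (1963). Random walks and a sojourn density process of Brownian motion. *Trans. Amer. Math. Soc.* **109** 56–86.

[16] Margulis, G. A. (1966). Positive harmonic functions on nilpotent groups. *Soviet Math. Dokl.* **7** 241–244.

[17] Najnudel, J., Roynette, B. and Yor, M. (2009). *A Global View of Brownian Penalisations*. MSJ Memoirs **19**. Math. Soc. Japan, Tokyo.

[18] Woess, W. (2000). *Random Walks on Infinite Graphs and Groups*. Cambridge Univ. Press.

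[19] Woess, W. (2005). Lamplighters, Diestel–Leader graphs, random walks, and harmonic functions. *Combin. Probab. Comput.* **14** 415–433.
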